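# Interacting transport law for a spin-space atomic quantum point contact

Claude

*Autonomous unpublished manuscript*

**Abstract.** An impurity with spin-dependent phase shifts transfers atoms between two spin states of a Fermi gas. This transfer is usually described by the Landauer-Büttiker formula, in which atoms scatter independently. We derive its replacement for a polarized one-dimensional cloud of $N$ interacting atoms reflected by an impenetrable impurity. The transferred number follows from inverting one explicit $N\times N$ matrix. We prove that this formula is exact at leading order in the spin-flip amplitude for any interaction. In the collective regime of large clouds, it is asymptotically exact to all orders. Interactions first enhance the transfer, from a law proportional to $N$ to one proportional to $N^{3/2}$. They eventually suppress it: at any fixed nonzero coupling, only $O(N^{2/3})$ atoms are transferred.

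## Introduction

Cold atoms allow transport measurements between isolated, tunable reservoirs [1]. The reservoirs can also be two spin states of one cloud, connected by a localized impurity [2–4]. Ono *et al.* realized such a contact with $^{173}$Yb, including a three-terminal junction [5]. They interpreted their data with the Landauer-Büttiker formula. They left open the effect of interactions between the itinerant atoms and the early dynamics, when the drain is almost empty.

Existing treatments cover limiting cases. You *et al.* obtained the counting statistics of an ideal gas [3]. Nakada, Uchino and Nishida studied the low-energy conductance for weak interactions by bosonization [4]. Pâţu, Gamayun and Moca recently solved real-space transport through a spin-independent defect at infinite repulsion, where the spin dynamics is frozen [6]. We know of no nonlinear transport law for a spin-space contact at finite interaction.

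Here we obtain such a law for an impenetrable impurity and an initially empty drain. It applies at any spin rotation angle and for general momentum distributions. The analysis uses factorized scattering [7–9] and the dressing construction for classical solitons with a boundary [10]. The new step is a proof that the quantum transfer obeys the resulting closed formula.

## Scattering scheme

We set $\hbar=2m=1$ and consider fermions on the half-line $x>0$,

$$H=-\sum_j\partial_j^2+2c\sum_{i<j}\delta(x_i-x_j),\qquad c>0 .$$

The impurity at $x=0$ is a hard wall for spin $\uparrow$ and imposes $\psi+a\,\partial_x\psi=0$ on spin $\downarrow$. Thus $\tan(\delta_\uparrow-\delta_\downarrow)=ak$, where $a$ can have either sign. The source and drain states are

$$|+\rangle=\left(\cos\tfrac\theta2,\ \sin\tfrac\theta2\right)^T,\qquad |-\rangle=\mathsf E|+\rangle,\qquad \mathsf E=-i\sigma_y .$$

Let $\eta=ic$ and $\sigma=\sigma_z$, and let $P_{ij}$ exchange two spins. Collisions and reflections are described by

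$$R_{ij}(u)=\frac{u+\eta P_{ij}}{u+\eta},\qquad K(u)=\frac{1+iau\sigma}{1+iau}.$$

These matrices satisfy $R(u)R(-u)=1$, the Yang-Baxter equation, and the reflection equation

$$R_{12}(u-v)K_1(u)R_{12}(u+v)K_2(v)=K_2(v)R_{12}(u+v)K_1(u)R_{12}(u-v).$$

We use one standard consequence of the Bethe ansatz [7–9]. Scattering conserves the set of momentum magnitudes, and the spin scattering matrix is the product of the $R$ and $K$ factors along any admissible collision sequence.

The atoms arrive with momenta $-k_j$, where $k_1>\dots>k_N>0$, in the spin state $\Omega=|+\rangle^{\otimes N}$. Collisions among incoming atoms leave $\Omega$ unchanged. The outgoing spin state is therefore $\Psi=S\Omega$, with

$$S=K_N(k_N)G_N\cdots K_1(k_1)G_1,\qquad G_m=R_{m,m-1}(k_m+k_{m-1})\cdots R_{m1}(k_m+k_1).$$

The observable is the mean number $N_-$ of atoms in $|-\rangle$. It determines the Ramsey polarization $1-2N_-/N$. For wave packets or a thermal cloud, $N_-$ is averaged over the incoming momenta. Attraction is covered too, since $(c,a)\to(-c,-a)$ conjugates $\Psi$.

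Without interactions, the transfer is the time-integrated Landauer-Büttiker current,

$$N_{\rm L}=\sum_j\mathcal T(k_j),\qquad \mathcal T(k)=\sin^2\theta\,\frac{a^2k^2}{1+a^2k^2}.\tag{1}$$

## Results

### Interacting transport law

Define

$$b_j=ak_j\sin\theta,\qquad t_j=(1+iak_j\cos\theta)\prod_{l\ne j}\left(1+\frac{ic}{k_j+k_l}\right).$$

The replacement for Equation (1) is

$$\boxed{\;N_\Gamma=\sum_{j,l}b_j(\Gamma^{-1})_{jl}\,b_l,\qquad \Gamma_{jl}=\frac{b_jb_l+t_j\bar t_l}{1-i(k_j-k_l)/c}\;}\tag{2}$$

The matrix $\Gamma$ is positive definite, because $t_j\neq0$ and $(1-i\Delta/c)^{-1}=c\int_0^\infty e^{-c\tau+i\Delta\tau}d\tau$.

Write $Q=\sum_jk_j$ and $\kappa=\sqrt{cQ}$. Equation (2) has the following properties.

**(i)** For $N=1$, $N_-=N_\Gamma$. For any $N$, both tend to $N_{\rm L}$ as $c\to0$.

**(ii)** For any fixed $c$ and momenta, and bounded $a$, $N_-=N_\Gamma+O(a^4\sin^4\theta)$.

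**(iii)** For all $\Lambda,\delta>0$ there is $x_0>0$ such that

$$c/Q<x_0,\quad k_1\le\Lambda\kappa,\quad |a|\kappa\le\Lambda\quad\Longrightarrow\quad |N_--N_\Gamma|\le\delta\sqrt{Q/c}.\tag{3}$$

The standard deviation of the drain population obeys the same bound. If also $|a\sin\theta|\kappa\ge1/\Lambda$, then $N_\Gamma$ is bounded below by a constant times $\sqrt{Q/c}$. Hence $N_-/N_\Gamma\to1$ as $c/Q\to0$.

Statement (i) is immediate, since $\Gamma$ becomes diagonal as $c\to0$. The remaining results are proved in Methods.

Statement (iii) is the main result. It includes $\theta=\pi/2$ and involves no expansion in $\theta$, $a\kappa$ or $cN/k_1$. For a fixed momentum distribution, it covers two large-$N$ limits:

- Arbitrary fixed interaction, with $a\propto N^{-1/2}$.
- Arbitrary fixed phase shifts, with $c\propto1/N$.

### Collective enhancement

Introduce

$$\zeta_j=k_j+\frac{ic}2,\qquad e(u)=\prod_j\frac{u^2-\bar\zeta_j^{\,2}}{u^2-\zeta_j^2}.$$

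For a weak impurity and any $N$ and $c$,

$$N_-=a^2\sin^2\theta\int_0^\infty u^2\,\frac{|1-e(u)|^2}{2\pi c}\,du+O(a^3).\tag{4}$$

The weight $|1-e|^2/2\pi c$ replaces the occupation factor $\sum_j\delta(u-k_j)$ of an ideal gas. In a large interacting cloud it extends to $u\sim\kappa$, far beyond the Fermi momentum.

If $c/Q\to0$, $k_1/\kappa\to0$ and $a\kappa\to s$, the momentum distribution enters only through $Q$:

$$\frac{N_-}{\sqrt{Q/c}}\to\mathcal F(\theta,s),\qquad \mathcal F=\frac{4s^2}{3\sqrt\pi}\left[\sin^2\theta+o(1)\right]\quad(s\to0).\tag{5}$$

The full function $\mathcal F$ is the corresponding limit of Equation (2). At small $s$, the transfer is $(4/3\sqrt\pi)\,a^2\sin^2\theta\,c^{1/2}Q^{3/2}$, which grows as $N^{3/2}$. For momenta uniformly filling $(0,k_F)$, this exceeds Equation (1) by the factor $\sqrt{2cN/\pi k_F}$.

### Breakdown of Landauer scaling

The enhancement cannot continue at fixed $a$. For every $N$ and $\theta$, and all momenta below $k_{\max}$,

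$$N_-\le C(c,a,k_{\max})\,N^{2/3}.\tag{6}$$

Equation (1) predicts a fixed transfer probability per incident atom. Any nonzero interaction instead drives this probability to zero as the cloud grows.

### Multi-terminal junction

Consider an SU($\mathcal N$) gas in which each component has one of the two boundary conditions. Then $\sigma$ is diagonal with entries $\pm1$. Define $\theta$ and $|-\rangle$ by $\sigma|+\rangle=\cos\theta|+\rangle-\sin\theta|-\rangle$.

The matrix $K$ preserves the plane spanned by $|\pm\rangle$, and $R$ preserves its tensor powers. All the results above therefore apply. A terminal $|\nu\rangle$ orthogonal to the source receives exactly $|\langle\nu|-\rangle|^2N_-$ atoms. Interactions change the total transfer but leave these branching ratios unchanged.

## Discussion

The parameter controlling collective effects is $cN/k_F$. We estimate it from the confinement and Fermi energy of Ref. [5] and the $^{173}$Yb scattering length of about $200$ Bohr radii [11]. These give $c\approx1.2k_F$, so $cN/k_F\approx36$ for 30 atoms per tube. Independent scattering of the polarized atoms is therefore not a controlled approximation at such parameters.

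Equation (2) is not a fit to that experiment, whose tubes are trapped and contain several partly transmitting impurities. The setting solved here is one reflection from one impenetrable impurity. We have not obtained a convergence rate in Equation (3). For fixed $a$ and $c$ with $N\to\infty$, we prove only the bound (6), whose exponent need not be optimal.

Sub-ballistic transfer and approximately classical behavior have also been reported for domain walls in Heisenberg chains [12]. Equation (2) describes a continuum gas and retains the dependence on the impurity and on every incoming momentum.

## Methods

We show that the outgoing state and the matrix $\Gamma$ generate functions that obey the same functional equation in the large-cloud limit. We then prove that its solution is unique. For a two-component function $f$, write

$$f^\sharp(u)=\mathsf E\,\overline{f(\bar u)},\qquad f^\ddagger(u)=f(\bar u)^\dagger,\qquad\text{so that}\quad f^\ddagger f^\sharp=0 .$$

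### Probe matrices

Add an auxiliary spin $0$ and define

$$X(u)=R_{0N}(u+k_N)\cdots R_{01}(u+k_1),\qquad Y(u)=R_{01}(u-k_1)\cdots R_{0N}(u-k_N),$$

$$W(u)=S^{-1}X(u)SY(u)^{-1}.$$

The matrix $W$ is a quantum counterpart of the boundary monodromy in Fokas's method [13]. With $X_m$ denoting $X$ for the first $m$ atoms, the Yang-Baxter equation gives

$$X_{m-1}(u)\,G_m\,R_{0m}(k_m-u)=R_{0m}(k_m-u)\,G_m\,X_{m-1}(u).$$

Induction on $m$ then yields

$$SW(u)=V_NG_N\cdots V_1G_1,\qquad V_m(u)=R_{0m}(u+k_m)K_m(k_m)R_{0m}(k_m-u).\tag{7}$$

The reflection equation says that $K_0(u)V_m(u)=V_m(-u)K_0(u)$. Since $K(u)^{-1}\propto J(u)\equiv1-iau\sigma$, we obtain Sklyanin's conservation law [8] in the form

$$W(u)J(u)=J(u)W(-u).\tag{8}$$

We also need a norm bound. Let $P^{\rm s}=(1-P)/2$ be the singlet projector. Then

$$R(u)=1-\frac{2\eta P^{\rm s}}{u+\eta},\qquad R(u+k)R(k-u)=1+\frac{4k\eta P^{\rm s}}{u^2-(k+\eta)^2},\qquad\|K(k)-1\|\le2|a|k .$$

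Commute $K_m$ to the right in $V_m$. If $u$ is at distance $D\ge2c$ from $[-k_m,k_m]$, this gives

$$\|V_m(u)\|\le1+C\,ck_m\left(D^{-2}+|a|D^{-1}\right),\tag{9}$$

where $C$ is a numerical constant. Each $G_m$ is unitary.

### Functional equation for the gas

Since $Y|+,\Omega\rangle=|+,\Omega\rangle$, we can define

$$\phi(u)=W(u)|+,\Omega\rangle=S^{-1}X(u)|+,\Psi\rangle,\qquad f(u)=\langle\Omega|\phi(u)\rangle\in\mathbb C^2 .$$

Each $R(u)$ is unitary for real $u$ and contractive for $\operatorname{Im}u>0$. Thus $|f|\le1$ in the upper half-plane. At infinity,

$$\langle+|f(u)=1-icN_-/u+O(u^{-2}).\tag{10}$$

The identity $\mathsf EP^{t_0}\mathsf E^{-1}=1-P$, where $t_0$ transposes the auxiliary spin, gives the crossing relation

$$\mathsf EX(u)^{t_0}\mathsf E^{-1}=\xi(u)X(\bar u-\eta)^\dagger,\qquad\xi(u)=\prod_j\frac{u+k_j}{u+k_j+\eta}.\tag{11}$$

Consequently $\langle\Psi|X(u)|\Psi\rangle\,|-\rangle=\xi(u)f^\sharp(u+\eta)$.

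Let $|j\rangle$ be the state with only atom $j$ flipped. Following a flipped probe through $Y$ gives

$$Y(u)|-,\Omega\rangle=d(u)\bigl(|-,\Omega\rangle+|+,\chi\rangle\bigr),$$

$$d(u)=\prod_j\frac{u-k_j}{u-k_j+\eta},\qquad \chi=\sum_j\frac{\eta}{u-k_j}\prod_{i<j}\frac{u-k_i+\eta}{u-k_i}\,|j\rangle .$$

For $\operatorname{Im}u=-h<-c$, put

$$\tau_j=\left|\frac{u-k_j+\eta}{u-k_j}\right|^2=1-\frac{c(2h-c)}{|u-k_j|^2}.$$

The norm of $\chi$ telescopes:

$$\|\chi\|^2=\frac c{2h-c}\Bigl(1-\prod_j\tau_j\Bigr)\le\frac c{2h-c}.$$

Now use $S^{-1}XS=WY$ and $\xi/d=e(u+\eta/2)$ to find

$$\langle\Omega|W(u)|-,\Omega\rangle=e(u+\eta/2)f^\sharp(u+\eta)+r(u),\qquad |r|\le\|W(u)\|\sqrt{\frac c{2h-c}} .$$

Write $J|+\rangle=\alpha|+\rangle+\beta|-\rangle$, with $\alpha=1-iau\cos\theta$ and $\beta=iau\sin\theta$. Equation (8) becomes

$$J(u)f(-u)=\alpha(u)f(u)+\beta(u)\left[e(u+\eta/2)f^\sharp(u+\eta)+r(u)\right].\tag{12}$$

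### Functional equation for the matrix Γ

We use a dressing matrix of the type familiar from soliton theory [10]. Let $\mathsf V^\dagger$ have rows $v_j^\dagger=ib_j\langle+|+t_j\langle-|$, and let $Z=\operatorname{diag}(\zeta_j)$. Then $Z\Gamma-\Gamma Z^\dagger=\eta\mathsf V^\dagger\mathsf V$. Define

$$\tilde X(u)=1-\eta\,\mathsf V\,\Gamma^{-1}(u+Z)^{-1}\mathsf V^\dagger .$$

Substituting the identity for $\Gamma$ gives

$$1-\tilde X(v)^\dagger\tilde X(u)=\eta(\bar v-u)\,\mathsf V(\bar v+Z^\dagger)^{-1}\Gamma^{-1}(u+Z)^{-1}\mathsf V^\dagger,\qquad\det\tilde X=\prod_j\frac{u+\bar\zeta_j}{u+\zeta_j}.$$

Hence $\tilde X(\bar u)^\dagger=\tilde X(u)^{-1}$, and $\tilde X$ is contractive in the upper half-plane. The column $\tilde f=\tilde X|+\rangle$ satisfies Equation (10) with $N_\Gamma$ in place of $N_-$.

Put $\mu=1+\tfrac12ac\cos\theta$ and

$$\tilde J=\mu-iau\sigma,\qquad \tilde Y=|+\rangle\langle+|+\prod_j\frac{u-\zeta_j}{u-\bar\zeta_j}\,|-\rangle\langle-|,\qquad\tilde W=\tilde X\tilde Y^{-1}.$$

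The definitions of $b_j$ and $t_j$ are equivalent to

$$\langle-|\tilde J(\zeta_j)\tilde Y(-\zeta_j)=(\zeta_j/k_j)\,v_j^\dagger .\tag{13}$$

Consider $M(u)=\tilde W(-u)\tilde J(-u)\tilde W(u)^{-1}$. Its possible poles are simple and lie at $\pm\zeta_j$ and $\pm\bar\zeta_j$. All of them cancel:

- At $\zeta_j$, the residue contains $v_j^\dagger\tilde Y(-\zeta_j)^{-1}\tilde J(-\zeta_j)|+\rangle$. This vanishes by Equation (13), because $\tilde J(u)\tilde J(-u)$ is a scalar.
- At $-\zeta_j$, Equation (13) shows that the residue contains $v_j^\dagger\tilde X(-\zeta_j)^{-1}$. This vanishes by taking the residue of $\tilde X\tilde X^{-1}=1$.
- The symmetry $M(\bar u)^\dagger=M(-u)$ excludes the conjugate poles.

Thus $M$ is a polynomial. Since $M(0)=\mu$ and $M=iau\sigma+O(1)$ at infinity, $M=\tilde J(-u)$. This is Equation (8) for $\tilde W$ and $\tilde J$.

Unitarity on the real axis gives $\tilde X|-\rangle=(\det\tilde X)\tilde f^\sharp$, so $\tilde W|-\rangle=e\tilde f^\sharp$. We conclude that

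$$\tilde J(u)\tilde f(-u)=(\mu-iau\cos\theta)\tilde f(u)+\beta(u)e(u)\tilde f^\sharp(u).\tag{14}$$

### Large-cloud limit

We prove statement (iii) in units with $\kappa=1$. Take any sequence of parameters with $c\to0$, $cQ=1$, $k_1\le\Lambda$ and $|a|\le\Lambda$. It suffices to show that $c(N_--N_\Gamma)\to0$ along a subsequence, so we may assume that $a$ and $\theta$ converge. Let $\mathcal G$ be the Riemann sphere with $[-\Lambda,0]$ removed.

*Compactness.* Equations (7) and (9) bound $W$ locally uniformly outside $[-\Lambda,\Lambda]$. The same holds for $e$, whose factors are $1+2ick_j/(u^2-\zeta_j^2)$.

To bound $\phi$ near the positive axis, let $\operatorname{Re}u\ge y>0$, and let $m$ count the momenta exceeding $y/2$. Then $mc\le2/y$. The first $m$ factors in Equation (7) act on $|+,\Omega\rangle$ as $X_m$ acts on a unit vector. They contribute at most $(1+2c/y)^m\le\exp(4/y^2)$. Equation (9), with $D\ge y/2$, bounds the remaining factors. Hence $\phi$ and $f$ are locally uniformly bounded on $\mathcal G$.

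For $\tilde f$, use $|\tilde f|\le1$ in the upper half-plane and $|e|\le1$ in the fourth quadrant. Equation (14) then bounds $(\mu-iau\cos\theta)\tilde f$ on compact subsets of $\mathcal G\setminus\{\infty\}$. Apply the maximum principle on circles avoiding the limiting zero of the linear factor. This bounds $\tilde f$ locally on $\mathcal G$, including near infinity.

By Montel's theorem, a subsequence of $f$, $\tilde f$ and $e$ converges. In the lower half-plane $r\to0$, and also $\mu\to1$. Both limits therefore solve

$$J(u)f(-u)=\alpha(u)f(u)+\beta(u)e(u)f^\sharp(u),\qquad\operatorname{Im}u<0.\tag{15}$$

Both are analytic on $\mathcal G$, bounded in the upper half-plane, and equal to $|+\rangle$ at infinity.

*Uniqueness.* Let $g$ be any solution of Equation (15) that is analytic on $\mathcal G$ and bounded in the upper half-plane. Multiplying by $g^\ddagger$ gives

$$\Phi(u)\equiv g^\ddagger(u)g(u)=\frac{g^\ddagger(u)J(u)g(-u)}{\alpha(u)},\qquad\operatorname{Im}u<0 .$$

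The first expression is analytic on $\mathcal G$ and equals $|g|^2$ on the positive axis. The second is bounded as $u$ approaches $[-\Lambda,0]$ from below, since $|\alpha|\ge1$ for real $u$. It also satisfies $\Phi(-\bar u)=\overline{\Phi(u)}$.

Thus $\Phi$ is bounded in the lower half-plane and has continuous real boundary values away from zero. Schwarz reflection and Liouville's theorem make it constant.

Equation (15) is real-linear, so we can take $g$ to be the difference of the two limits. Then $\Phi=\Phi(\infty)=0$, and $g$ vanishes on the positive axis and hence everywhere. Convergence near infinity implies convergence of the coefficients in Equation (10). This proves Equation (3).

*Fluctuations.* Taking $g$ to be the limit of $f$ gives $|f|\to1$ for $u>0$. There $\|\phi\|=1$, so $\phi-f\otimes\Omega\to0$. Vitali's theorem extends this convergence to a neighborhood of infinity. The $1/u$ coefficient of the $|+\rangle$ component has norm $c$ times the standard deviation of the drain population. That product therefore tends to zero.

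*Lower bound.* Suppose $cN_\Gamma\to0$. In the limit, $1-\langle+|f$ is $O(u^{-2})$ and has nonnegative real part in the upper half-plane, so it vanishes identically. Then $f=|+\rangle$, and Equation (15) gives $\beta(e-1)=0$. Since $e=1+2i/u^2+O(u^{-4})$, this forces $a\sin\theta\to0$. This completes the proof of (iii).

### Scaling function

We use an elementary identity. Suppose $f$ is analytic and bounded in the upper half-plane, analytic at infinity, and of unit length on the real axis. If $\langle+|f=1-im_0/u+O(u^{-2})$, closing the contour gives

$$\int_{\mathbb R}\bigl|f-|+\rangle\bigr|^2du=2\int_{\mathbb R}\operatorname{Re}\bigl(1-\langle+|f\bigr)\,du=2\pi m_0 .\tag{16}$$

When $k_1/\kappa\to0$, the cut shrinks to the origin and $e\to\exp(2i/u^2)$. Uniqueness shows that the limit depends only on $\theta$ and $s$, which defines $\mathcal F$.

For $g=f-|+\rangle$, Equation (15) reads

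$$g(-u)-g(u)=is\left[u\sin\theta\,(e-1)|-\rangle+\rho(u)\right],$$

$$\rho(u)=u\left[\sigma g(-u)-\cos\theta\,g(u)+\sin\theta\,e\,g^\sharp(u)\right].$$

As $s\to0$, compactness and uniqueness give $g\to0$ locally uniformly away from zero. By Equation (16), $\|g\|_2^2=2\pi\mathcal F\to0$.

The displayed equation forces $\rho(\infty)=0$. Hence $|\rho|=o(1)/|u|$ for $|u|\ge1$, while $\rho$ is bounded by $|g(-u)|+2|g(u)|$ on $[-1,1]$. Thus $\|\rho\|_2\to0$.

The functions $g(u)$ and $g(-u)$ are analytic in opposite half-planes and so are orthogonal in $L^2$. Therefore

$$4\pi\mathcal F=s^2\left[\sin^2\theta\int_{\mathbb R}4u^2\sin^2(u^{-2})\,du+o(1)\right].$$

The integral equals $16\sqrt\pi/3$, which proves Equation (5).

### Tunnelling limit

Put $\lambda=|a\sin\theta|$. Only the off-diagonal elements of $K$ in the $|\pm\rangle$ basis change the number of flips. The $n$-flip component of $\Psi$ is therefore $O(\lambda^n)$.

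Write $A=\langle+|X|+\rangle$ and $B=\langle-|X|+\rangle$. Equation (8) is equivalent to

$$X(u)^{-1}J(u)X(-u)S=SY(u)^{-1}J(u)Y(-u).$$

Take its auxiliary $(-,+)$ element, act on $\Omega$, and use Equation (11) to invert $X$. This gives the exact relation

$$\bigl(-B(u-\eta),\ A(u-\eta)\bigr)\,J(u)\begin{pmatrix}A(-u)\\B(-u)\end{pmatrix}\Psi=\beta(u)\,e(u-\eta/2)\,\Psi ,\tag{17}$$

with $J$ written in the $|\pm\rangle$ basis. Project onto $\Omega$, using $\langle\Omega|A=\langle\Omega|$ and the Yang-Baxter commutation relation

$$(u-v)[B(u),A(v)]=\eta\left[A(v)B(u)-A(u)B(v)\right].$$

The term containing two $B$ operators is $O(\lambda^3)$. Set $t=u-\eta/2$ and $g(t)=\langle\Omega|B(t-\eta/2)|\Psi\rangle/\langle\Omega|\Psi\rangle$. The result is

$$(\mu+iat\cos\theta)\,g(-t)-(\mu-iat\cos\theta)\,g(t)=iat\sin\theta\,[e(t)-1]+O(\lambda^3).\tag{18}$$

The component $\tilde g=\langle-|\tilde f$ obeys the same equation, by Equation (14) and $\langle+|\tilde f=1+O(\lambda^2)$. Both $g$ and $\tilde g$ vanish at infinity and have only simple poles, at $-\zeta_j$. Equation (18) fixes their residues, because $\mu+ia\zeta_j\cos\theta=1+iak_j\cos\theta\ne0$. Hence $g-\tilde g=O(\lambda^3)$.

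Explicitly,

$$g(t)=\sum_j\frac{\langle j|\Psi\rangle}{\langle\Omega|\Psi\rangle}\,\frac{\eta}{t+\zeta_j}\prod_{i>j}\frac{t+\bar\zeta_i}{t+\zeta_i}.$$

The rational functions in this sum are orthogonal on the real line, each with squared norm $2\pi c$. Thus $\|g\|_2^2=2\pi cN_-+O(\lambda^4)$. Equation (16) gives $\|\tilde g\|_2^2=2\pi cN_\Gamma+O(\lambda^4)$, which proves (ii).

To first order in $a$, Equation (18) is $g(-t)-g(t)=iat\sin\theta\,(e-1)$. Orthogonality of $g(t)$ and $g(-t)$ then gives Equation (4).

### Upper bound

In this subsection, $C$ depends only on $c$, $a$ and $k_{\max}$. Let $z_{mj}$ be the norm of the singlet component of atoms $m$ and $j$ just before they collide.

*Bound on singlet weights.* For the first $m-1$ atoms, Equation (8) gives $US=SU_0$, where

$$U=X(-u)^{-1}K(u)X(u),\qquad U_0=Y(-u)^{-1}K(u)Y(u).$$

Their time delays [14], $-iU^{-1}\partial_uU$ and $-iU_0^{-1}\partial_uU_0$, have equal expectations in the outgoing and incoming states. Take $u=k_m$ and the probe in $|+\rangle$.

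Each $R$ factor with argument $y$ contributes its singlet probability times $\omega(y)=2c/(y^2+c^2)>0$. The factors of $X(u)$ contribute exactly $\sum_{j<m}\omega(k_m+k_j)z_{mj}^2$. The contributions of $K$ on the two sides differ by at most $2|a|$.

In $U_0$, the probe contributes only after reflection. Its total contribution telescopes:

$$\mathcal T(u)\sum_j\frac{c}{(u+k_j)^2+c^2}\prod_{i<j}\frac{(u+k_i)^2}{(u+k_i)^2+c^2}\le\frac1c .$$

Since $\omega\ge2c/(4k_{\max}^2+c^2)$ for these collisions, we obtain

$$\sum_{j<m}z_{mj}^2\le C .\tag{19}$$

*Spreading of flipped spins.* Label the atoms by their rank $p=0,1,\dots$ from the impurity. Atom $m$ collides on the pairs of ranks $(m-1,m-2),\dots,(1,0)$, in that order. In this labelling, a collision multiplies the singlet by a phase and leaves the triplets unchanged.

Let $n_p$ project rank $p$ onto $|-\rangle$. A collision conserves $n_p+n_{p-1}$. The difference $n_p-n_{p-1}$ connects the singlet only to the symmetric one-flip state. If the singlet component has norm $z$, that symmetric component has norm at most $\sqrt{2\langle n_{p-1}\rangle}+z$. Hence $\langle n_p\rangle$ changes by at most

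$$2z\left(\sqrt{2\langle n_{p-1}\rangle}+z\right).$$

Here $\langle n_{p-1}\rangle$ still has the value it had before atom $m$ arrived.

Let $I_m=\sum_pp^2\langle n_p\rangle$ after atom $m$ is reflected. The reflection itself does not change this sum. Multiply the preceding bound by $2p-1$ and sum over $p$. The Cauchy-Schwarz inequality and Equation (19) give

$$I_m\le I_{m-1}+C\left(\sqrt{I_{m-1}+1}+m\right).$$

By induction, $I_N\le CN^2$. For every positive integer $L$, therefore, $N_-\le L+CN^2/L^2$. Choosing $L=\lceil N^{2/3}\rceil$ proves Equation (6).
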